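\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\spn}{span}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Preprocessed 3SUM: Encoding Reals by Gram--Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In \emph{Preprocessed 3SUM}, a set $A$ of $n$ numbers is known in advance, and each query asks whether some subset of $A$ contains numbers with $a+b=c$. Real inputs were recently shown to be no harder than integers: after $\tilde O(n^2)$ extra preprocessing, any data structure for integers can handle reals with a constant-factor slowdown per query [Fischer, Schmidt; arXiv '26]. The proof draws on the Frank--Tardos theorem, on the sparse-matrix algorithms of Wiedemann and of Kaltofen and Saunders, and on a rank bound for sparse random matrices. How much of this is needed?

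We give a short, self-contained proof of the same theorem that uses none of these tools. We project a random vector onto the solution space of a few 3SUM equations, using the classical three-term form of Gram--Schmidt evaluated modulo a random prime. The resulting vector reveals which equations are still missing. Once none is missing, it is the desired encoding.
\end{abstract}

\section{Introduction}
Algorithm designers keep running into the same question: \emph{``What do we lose when the input numbers are real?''} An integer can be reduced modulo a random prime, and many fast algorithms begin by doing just that. A real number that we may only add and compare offers nothing similar.

One response is to design a new algorithm for reals, as was done for sumsets~\cite{Fischer25}. Another is to find a \emph{reduction} that transfers all integer algorithms at once. For 3SUM, Chan, Vassilevska~W., and Xu~\cite{ChanWX22} took the first steps in this direction. Fischer, Polak, and Schmidt~\cite{FischerPS26} then gave a tight reduction, and have since extended their framework to shortest paths~\cite{FischerPS26b}. This note concerns a problem for which such a reduction can be made entirely elementary.

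\paragraph{Preprocessed 3SUM.}
Here we may prepare a data structure for a set $A$ of $n$ numbers, and must afterwards solve 3SUM on many subsets $A'\subseteq A$. The problem goes back to Bansal and Williams~\cite{BansalW12}. For integers, with $\tilde O(n^2)$ preprocessing, Chan and Lewenstein~\cite{ChanL15} reached query time $\tilde O(n^{13/7})$. Chan, Vassilevska~W., and Xu~\cite{ChanWX23} lowered the exponent to $11/6$, and Kasliwal, Polak, and Sharma~\cite{KasliwalPS25} to $3/2$. For reals it stayed at $13/7$~\cite{Fischer25} until Fischer and Schmidt~\cite{FischerS26} found a black-box reduction.

\paragraph{Main result.}
Our contribution is a simpler proof of their theorem.

\begin{theorem}[Fischer--Schmidt~\cite{FischerS26}]\label{thm:main}
Suppose that integer Preprocessed 3SUM has a word RAM data structure with preprocessing time $P(n)$ and query time $Q(n)$. Then real Preprocessed 3SUM has a randomized real RAM data structure with preprocessing time $\tilde O(P(n)+n^2)$ and query time $O(Q(n))$.
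\end{theorem}

Concretely, our preprocessing time is $O(P(n)+n^2\log^3 n)$. Substituting the bounds $P(n)=\tilde O(n^2)$ and $Q(n)=\tilde O(n^{3/2})$ of~\cite{KasliwalPS25} recovers the main application.

\begin{corollary}[\cite{FischerS26}]
After $\tilde O(n^2)$ preprocessing, Preprocessed 3SUM queries on $n$ reals can be answered in time $\tilde O(n^{3/2})$.
\end{corollary}

Two changes account for the simplification; see Table~\ref{tab:comparison}. First, Fischer and Schmidt move to a finite field and do their linear algebra there. We reason in Euclidean space and use the prime only to evaluate the resulting formulas. In Euclidean space, a fast sparse solver is a one-line recurrence, and we prove it correct from scratch. Second, they build a separate data structure to recognize redundant equations. We need none, because the output of the solver already does this job.

\begin{table}[tbp]
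\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\linewidth}{@{}lYY@{}}
\toprule
\textbf{Step} & \textbf{Fischer--Schmidt~\cite{FischerS26}} & \textbf{This note}\\
\midrule
Solving $\tilde O(n)$ equations & Wiedemann's algorithm~\cite{Wiedemann86}, as a black box & Gram--Schmidt (Lemma~\ref{lem:projection})\\
Counting bad primes & Frank--Tardos theorem~\cite{FrankT87} & Cramer's rule (Lemma~\ref{lem:few})\\
Spotting redundant equations & Rank algorithm of~\cite{KaltofenS91} and sparse random compression (via Hall, Cauchy--Binet, Schwartz--Zippel) & One inner product\\
Progress of sampling & Stopping time, Markov, Chernoff & One union bound (Lemma~\ref{lem:sampling})\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

\paragraph{Origins of the ideas.}
The closest work is~\cite{FischerS26}, which contains the only earlier proof we know of. We keep its plan: encode the input by a random solution to its own 3SUM equations (an idea its authors attribute to a language model), compute modulo a random prime, and thin out the equations by sampling. The sampling loop has older roots in the work of Clarkson on linear programming~\cite{Clarkson95} and of Karger on matroids~\cite{Karger98}, and we analyze it by the standard ``Occam's razor'' union bound~\cite{BlumerEHW87}.

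The recurrence is due to Lanczos~\cite{Lanczos52} and is a close relative of conjugate gradients~\cite{HestenesS52}. It has long been run over finite fields~\cite{LaMacchiaO90}, where it may divide by zero; Eberly and Kaltofen~\cite{EberlyK97} analyze randomized versions that avoid this. For us the familiar device of simulating an exact computation modulo a random prime~\cite{Schonhage79} suffices, together with the usual determinant bound on Gram--Schmidt vectors (as in~\cite{LenstraLL82}). Checking linear identities against a random vector goes back to Freivalds~\cite{Freivalds77}.

It matters that we may choose the prime ourselves. Fischer and Schmidt also obtain a solver for sparse rectangular systems over a \emph{prescribed} large field. We bypass that result and do not reprove it, nor do we discuss their other extensions.

\paragraph{The real RAM model.}
As in~\cite{FischerS26}, we access the input only by comparing $a$ with $b$, or $a+b$ with $c$, for input reals $a,b,c$. Everything else takes place on $O(\log n)$-bit integers.

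\section{Preliminaries}

\begin{definition}[Preprocessed 3SUM]
The input is a set $A=\{a_1,\dots,a_n\}$ of numbers, which may be preprocessed. A query names a subset $A'\subseteq A$ and asks whether there are $a,b,c\in A'$, not necessarily distinct, with $a+b=c$.
\end{definition}

A query is given as a list of indices.\footnote{If it is given by value instead, binary search recovers the indices in time $O(n\log n)$. The reduction of~\cite{FischerS26} needs the same lookup.} Since it has to be read, $Q(n)=\Omega(n)$. Following~\cite{FischerS26}, integer inputs have absolute value $n^{O(1)}$, and algorithms need only be correct \emph{with high probability}, that is, with probability $1-n^{-c}$ for a large constant $c$. We assume that $n$ exceeds a suitable constant. Logarithms are to base~$2$.

We use two standard facts about primes. The interval $[N,2N]$ contains $\Omega(N/\log N)$ of them (Chebyshev). Hence, by testing random integers for primality, we can sample one uniformly in time $(\log N)^{O(1)}$ with high probability.

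Let $e_1,\dots,e_n$ be the standard unit vectors, and let
\[
W=\{e_i+e_j-e_k : i,j,k\in[n]\}.
\]
We call the at most $n^3$ vectors in $W$ \emph{equations}, and store each in $O(1)$ words. \emph{All spans are taken over $\R$.} The \emph{component of $b$ orthogonal to} a subspace $U\subseteq\R^n$ is the unique vector $b'\perp U$ with $b-b'\in U$. If the columns of $B$ form a basis of $U$, then
\begin{equation}\label{eq:component}
b'=b-B(B^TB)^{-1}B^Tb .
\end{equation}

\section{Real-to-Integer Reduction}
We first explain what has to be computed. View the input as a vector $a\in\R^n$, and let $S$ be the set of equations $w\in W$ with $w^Ta=0$. Every linear combination of these equations is again orthogonal to $a$, so $\spn(S)$ contains no equation that $a$ violates. We may therefore forget the reals as soon as we know $S$. All we need is a vector of small numbers that recognizes the equations in $\spn(S)$.

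\begin{definition}[Fingerprint]
A \emph{fingerprint} of $S\subseteq W$ consists of a prime $p\le n^{O(1)}$ and a vector $x\in\F_p^n$ such that, for all $w\in W$,
\[
w^Tx=0 \text{ in } \F_p \quad\Longleftrightarrow\quad w\in\spn(S).
\]
\end{definition}

\begin{theorem}[Fingerprint Computation]\label{thm:fingerprint}
Given $S\subseteq W$, we can compute a fingerprint of $S$ with high probability in time $O(|S|\log n+n^2\log^3n)$.
\end{theorem}

We prove this in Section~\ref{sec:algebra}, after deriving the reduction from it.

\subsection{Technical Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort $A$ and look up each sum $a_i+a_j$ by binary search. This yields the set $S=\{w\in W: w^Ta=0\}$, of size at most $n^2$, in time $O(n^2\log n)$. Compute a fingerprint $(p,x)$ of $S$ by Theorem~\ref{thm:fingerprint}. We have just seen that $W\cap\spn(S)=S$, so for all $i,j,k\in[n]$,
\begin{equation}\label{eq:encoding}
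a_i+a_j=a_k\quad\Longleftrightarrow\quad x_i+x_j\equiv x_k \pmod p .
\end{equation}
Regard each $x_i$ as an integer in $\{0,\dots,p-1\}$, and for $I\subseteq[n]$ put
\[
X_I=\{x_i : i\in I\}\cup\{x_i+p : i\in I\}.
\]
Then $\{a_i:i\in I\}$ contains a solution if and only if $X_I$ does. Indeed, $a_i+a_j=a_k$ implies $x_i+x_j\in\{x_k,x_k+p\}$. Conversely, reducing a solution in $X_I$ modulo $p$ gives $i,j,k\in I$ that satisfy the right side of~\eqref{eq:encoding}. So it suffices to preprocess the integer set $X_{[n]}$, and to answer a query $I$ by querying $X_I$.

The set $X_{[n]}$ can have $2n$ elements. To call the given data structure on size exactly $n$, split $X_{[n]}$ into seven blocks of size at most $n/3$, and preprocess the union of every three blocks, padded to size $n$ with integers that we never query. Any solution lies within one of these $35$ unions, so we query each union with its part of $X_I$. With precomputed pointers, these parts are formed in time $O(n)$. In total, preprocessing takes time $O(P(n)+n^2\log^3n)$, and a query takes time $O(n+Q(n))=O(Q(n))$.
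\end{proof}

\section{Elementary Linear Algebra}\label{sec:algebra}

\subsection{Technical Overview}
If numbers could be arbitrarily long, a natural fingerprint of $S$ would be the component of a random vector orthogonal to $\spn(S)$. Finding it by orthogonalizing the equations themselves is too slow, as each vector must be corrected against all earlier ones. Lanczos's idea is to orthogonalize a different sequence, in which two corrections per vector are enough. Over the rationals this never divides by zero, and its numbers have polynomially many bits. Thus a random prime will hardly ever turn a nonzero number into zero, and we can run the whole computation modulo that prime.

This takes time $O(n(n+|S|))$, which is affordable for $\tilde O(n)$ equations (Section~\ref{sec:few}). For more equations, we fingerprint a small subset and repeatedly enlarge it by a sample of the equations that the current fingerprint violates (Section~\ref{sec:many}).

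\subsection{Solving Few Equations}\label{sec:few}
Fix $S\subseteq W$ and $r\in\Z^n$, and consider the symmetric matrix $G=\sum_{w\in S}ww^T$. For any $z$, the vector $Gz=\sum_{w\in S}(w^Tz)\,w$ lies in $\spn(S)$ and can be computed with $O(n+|S|)$ arithmetic operations. Define
\begin{equation}\label{eq:recurrence}
u_1=Gr,\qquad u_{k+1}=Gu_k-\pi_k(Gu_k)-\pi_{k-1}(Gu_k),\qquad\text{where } \pi_k(z)=\frac{u_k^Tz}{u_k^Tu_k}\,u_k
\end{equation}
and $\pi_0=0$. Stop at the first $d\ge0$ with $u_{d+1}^Tu_{d+1}=0$, and output
\begin{equation}\label{eq:output}
y=r-\pi_1(r)-\dots-\pi_d(r).
\end{equation}
For the analysis, write $K_k=\spn(Gr,G^2r,\dots,G^kr)$, with $K_0=\{0\}$. Note that $GK_k\subseteq K_{k+1}$.

\begin{lemma}[Three-Term Gram--Schmidt]\label{lem:projection}
Over the rationals, the recurrence stops with $d\le n$, and:
\begin{enumerate}
\item[(i)] $u_k$ is the component of $G^kr$ orthogonal to $K_{k-1}$, for all $k\le d+1$;
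\item[(ii)] $y$ is the component of $r$ orthogonal to $K_d$, and also its component orthogonal to $\spn(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) is trivial for $k=1$. Suppose that it holds up to some $k\le d$, so that $u_1,\dots,u_k$ is an orthogonal basis of $K_k$. For $j\le k-2$ we have $Gu_j\in K_{k-1}$, and hence $u_j^TGu_k=(Gu_j)^Tu_k=0$. Thus the terms $\pi_j(Gu_k)$ missing from~\eqref{eq:recurrence} all vanish, and $u_{k+1}$ is the component of $Gu_k$ orthogonal to $K_k$. The vector $G^{k+1}r$ has the same component, because $Gu_k-G^{k+1}r\in GK_{k-1}\subseteq K_k$. This proves~(i). There are at most $n$ nonzero orthogonal vectors, so $d\le n$.

The first half of (ii) holds since $u_1,\dots,u_d$ is an orthogonal basis of $K_d$. The stopping condition means that $u_{d+1}=0$, so $K_{d+1}=K_d$ by~(i). From $y\in r+K_d$ we get $Gy\in K_{d+1}=K_d$, and therefore
\[
0=y^TGy=\sum_{w\in S}(w^Ty)^2 .
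\]
Hence $y\perp\spn(S)$. As $r-y\in K_d\subseteq\spn(S)$, the second half follows.
\end{proof}

\begin{lemma}[Fingerprinting Few Equations]\label{lem:few}
Given $S\subseteq W$, we can compute a fingerprint of $S$ with high probability in time $O(n(n+|S|))$.
\end{lemma}
\begin{proof}
Let $N=n^c$ for a large constant $c$. Choose $r\in[N]^n$ and a prime $p\in[N,2N]$ uniformly and independently. Evaluate~\eqref{eq:recurrence} and~\eqref{eq:output} in $\F_p$, giving up if $d$ would exceed $n$, and return the output $x$ along with $p$. Each of the $O(n)$ steps takes time $O(n+|S|)$, including $O(\log n)$ for a modular inverse. To prove correctness, we compare with the run over the rationals, whose values we denote by $d$, $u_k$ and $y$.

\emph{The choice of $r$.} If $w\in\spn(S)$, then $w^Ty=0$ by Lemma~\ref{lem:projection}. Otherwise, the component $w'$ of $w$ orthogonal to $\spn(S)$ is nonzero, and $w^Ty=(w')^Ty=(w')^Tr$. A nonzero linear form in $r$ vanishes with probability at most $1/N$. So, except with probability $n^3/N$, all of the rationals
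\[
u_k^Tu_k\quad(k\le d)\qquad\text{and}\qquad w^Ty\quad(w\in W\setminus\spn(S))
\]
are nonzero. Fix such an $r$, and call these at most $n+n^3$ numbers \emph{critical}.

\emph{The choice of $p$.} The entries of $G$ and $r$ are integers of size $n^{O(1)}$, so the entries of $r,Gr,\dots,G^nr$ have $O(n\log n)$ bits. By Lemma~\ref{lem:projection}, each of $u_1,\dots,u_d,y$ has the form~\eqref{eq:component}, with $b$ and the columns of $B$ among these vectors. By Cramer's rule it is an integer vector divided by $\det(B^TB)$, where all these integers have $O(n^2\log n)$ bits. Thus the numerator and denominator of each critical number have $O(n^2\log n)$ bits, and only $O(n^5\log n)$ primes divide any of them. Except with probability $\tilde O(n^5/N)$, our prime $p$ is not among these.

In that case every critical number is invertible in the ring of rationals with denominator coprime to $p$. Reduction modulo $p$ is a homomorphism from this ring to $\F_p$, so it maps critical numbers to nonzero residues. The rational run divides only by critical numbers. By induction, the run in $\F_p$ is therefore its image modulo $p$, and stops at the same $d$. In particular, $w^Tx$ is the residue of $w^Ty$ for every $w\in W$. This residue is zero if $w\in\spn(S)$, and nonzero otherwise because $w^Ty$ is then critical.
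\end{proof}

\subsection{Solving Many Equations}\label{sec:many}

\begin{lemma}[Sampling]\label{lem:sampling}
Draw $s=\lceil4n\log n\rceil$ independent uniform samples from a nonempty set $V\subseteq W$. With probability at least $1-n^{-n}$, their span contains at least half of $V$.
\end{lemma}
\begin{proof}
The span of the samples is generated by some $n$-tuple of equations, so there are at most $n^{3n}$ candidates for it. A fixed candidate that contains less than half of $V$ contains all samples with probability at most $2^{-s}\le n^{-4n}$. Take a union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fingerprint}]
Start with $T=\emptyset$ and repeat the following round, with fresh randomness each time:
\begin{enumerate}
\item Compute a fingerprint $(p,x)$ of $T$ by Lemma~\ref{lem:few}.
\item Compute $V=\{w\in S: w^Tx\ne0\text{ in }\F_p\}$. If $V=\emptyset$, return $(p,x)$.
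\item Add $s$ independent uniform samples from $V$ to $T$.
\end{enumerate}
Give up after $\lfloor3\log n\rfloor+2$ rounds. With high probability, Lemmas~\ref{lem:few} and~\ref{lem:sampling} succeed in all rounds; assume that they do. Then $V=S\setminus\spn(T)$ in Step~2, and $|V|$ at least halves from one round to the next. Initially $|V|\le n^3$, so we reach $V=\emptyset$ before giving up. At that point $\spn(T)=\spn(S)$, and the fingerprint of $T$ is a fingerprint of $S$.

Throughout, $|T|=O(n\log^2n)$. Each of the $O(\log n)$ rounds thus takes time $O(|S|+n^2\log^2n)$.
\end{proof}

\section*{AI Disclosure}
This note, including its proofs, was written by an AI system.

\end{document}
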